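# A converse to Berman's theorem and a sharp entropy bound for Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find explicit conditions that the correlations of a stationary Gaussian random field must satisfy if the standard normal law is its phantom distribution function along a sequence of boxes. The exponential moment condition behind Berman's theorem is sufficient with exponent 2. We prove that it is necessary with every exponent below 1, and that neither number can be improved. For monotone correlations this identifies the admissible directions, up to a boundary case, and gives an exact criterion in the global case. We also obtain an exact criterion for maxima over sets of arbitrary shape. The main tool, an inequality for Gaussian channels, yields an entropy bound for the expected maximum with the optimal constant.

*Keywords:* stationary random fields; Gaussian random fields; phantom distribution function; Berman's condition; extremal index; entropy bound.

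*MSC 2020:* 60G70, 60G60, 60G15.

## 1 Introduction and announcement of results

### 1.1 Phantom distribution functions and Berman's condition

Phantom distribution functions, which go back to O'Brien [24], describe when maxima of dependent variables may be replaced by maxima of independent ones. Let $\{X_{\mathbf k}:\mathbf k\in\mathbb Z^d\}$ be a stationary field. Write $M_A$ for its maximum over a finite set $A$, and $M_{\mathbf n}$ for its maximum over the box $[1,n_1]\times\dots\times[1,n_d]$. The number of sites is always denoted by $N$. A distribution function $G$ is a *phantom distribution function along a sequence of boxes* if, along that sequence,
$$\sup_x\big|P(M_{\mathbf n}\le x)-G(x)^N\big|\to0. \tag{1}$$
It is *global* if (1) holds whenever $\mathbf n\to\boldsymbol\infty$ coordinatewise. If $G$ is the $\theta$-th power of the marginal distribution function, then $\theta$ is the *extremal index* along the sequence.

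Jakubowski, Rodionov and Soja-Kukieła [15] showed that the choice of the sequence matters. They constructed a Gaussian field for which (1) holds along squares and fails along certain thin rectangles. This raises the question of which Gaussian fields satisfy (1), and in which directions.

From now on the field is Gaussian, with mean 0, variance 1 and correlations $r_{\mathbf k}=EX_{\mathbf 0}X_{\mathbf k}$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let $\bar\Phi=1-\Phi$. Define $u_N(\tau)$ by $N\bar\Phi(u_N(\tau))=\tau$, and put $u_N=u_N(1)$. Then (1) with $G=\Phi$ means that $P(M_{\mathbf n}\le u_N(\tau))\to e^{-\tau}$ for all $\tau>0$. This is the Gumbel limit theorem with the usual norming.

For $d=1$, Berman [5] proved it when $r_k\ln k\to0$. Leadbetter, Lindgren and Rootzén [18] showed that it is enough to have $r_k\to0$ and
$$\frac1n\sum_{k=1}^n |r_k|\ln k\; e^{c|r_k|\ln k}\to0 \tag{2}$$
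for some $c>2$. Sufficient conditions for fields are given in [7, 16].

The known negative results concern correlations of a prescribed form; see [23, 15] and, recently, [14, 20]. The general converse of Gao and Stoev [13] concerns the first-order relation $M_A/\sqrt{2\ln |A|}\to1$, required for all index sets.

### 1.2 The converse theorem

Let $\mathcal K=\mathcal K(\mathbf n)=\{\mathbf k:|k_l|<n_l,\ l=1,\dots,d\}$ be the set of lags in the box, and put
$$S_c(\mathbf n)=\frac1N\sum_{\mathbf k\in\mathcal K\setminus\{\mathbf 0\}}\Big(N^{c|r_{\mathbf k}|/(1+|r_{\mathbf k}|)}-1\Big).$$
The first theorem assumes no decay or regularity of the correlations.

**Theorem 1.1.** *Consider any sequence of boxes with $N\to\infty$.*

(i) *If $S_2(\mathbf n)\to0$, then $\Phi$ is a phantom distribution function along the sequence.*

(ii) *Suppose that $\limsup P(M_{\mathbf n}\le u_N)<1$, as happens when there is a positive extremal index. Then $\sum_{\mathbf k\in\mathcal K}N^{c|r_{\mathbf k}|}=O(N)$ for every $c\in(0,1)$.*

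(iii) *If $\Phi$ is a phantom distribution function along the sequence, then for every $c\in(0,1)$*
$$\frac1N\sum_{\mathbf k\in\mathcal K}\big(N^{c|r_{\mathbf k}|}-1\big)\to0,\qquad\text{and so}\qquad S_c(\mathbf n)\to0 .$$

Part (i) is the classical comparison argument. Parts (ii) and (iii) are the converse. The gap between the exponents cannot be narrowed.

**Theorem 1.2.** *Let $d=1$ and $1<c<2$. Each of the following holds for some stationary Gaussian sequence with $r_k\to0$.*

(i) *$\Phi$ is a phantom distribution function, but $S_c(n)$ is unbounded.*

(ii) *$S_c(n)\to0$, but $\limsup P(M_n\le u_n)=1$.*

In particular, (2) is necessary for every $c<1$ and is not sufficient for any $c<2$.

Without stationarity the same result holds after a negligible set of indices is discarded.

**Theorem 1.3.** *Let $(X_i)_{i\in A}$, $|A|=N\to\infty$, be any triangular array of jointly Gaussian standard variables with correlations $r_{ij}$. Relation (1), for $M_A$ and $G=\Phi$, holds if there are sets $A'\subset A$ with $|A'|\sim N$ and*
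$$N^{-2}\sum_{i\ne j\in A'}\big(N^{2|r_{ij}|/(1+|r_{ij}|)}-1\big)\to0.$$
*Conversely, if it holds, then for each $c\in(0,1)$ there are sets $A'\subset A$ with $|A'|\sim N$ and*
$$N^{-2}\sum_{i,j\in A'}\big(N^{c|r_{ij}|}-1\big)\to0.$$

### 1.3 Directional and global phantom distribution functions

Call the correlations *monotone* if $r_{\mathbf k}\ge0$ is a function of $(|k_1|,\dots,|k_d|)$ that is non-increasing in each variable. For such fields the threshold is the exponent 1. Put $\langle\mathbf k\rangle=\prod_l(1+|k_l|)$. For a sequence $\mathbf n\to\boldsymbol\infty$ consider the condition
$$r_{\lceil\varepsilon\mathbf n\rceil}\ln N\to0\quad\text{for every }\varepsilon\in(0,1), \tag{3}$$
and the number
$$\gamma=\limsup\ \max_{\mathbf k\in\mathcal K\setminus\{\mathbf 0\}}\frac{r_{\mathbf k}\ln N}{1+\ln(N/\langle\mathbf k\rangle)} .$$

**Theorem 1.4.** *Let the correlations be monotone. If (3) holds and $\gamma<1$, then $\Phi$ is a phantom distribution function along the sequence. Conversely, if $\Phi$ is one, then (3) holds and $\gamma\le1$.*

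The case $\gamma=1$ is not decided here. In the global problem no boundary case remains.

**Corollary 1.5.** *Let the correlations be monotone. Then $\Phi$ is a global phantom distribution function if, and only if, $r_{\mathbf k}\ln\langle\mathbf k\rangle$ is bounded on $\mathbb Z^d$ and tends to 0 as $\mathbf k\to\boldsymbol\infty$ coordinatewise.*

For the field constructed in [15], Theorem 1.4 gives all admissible directions: they are those with $\ln\ln n_1=o(\ln n_2)$. This is checked at the end of Section 2.4.

### 1.4 Sets of arbitrary shape

If one approximation is required for all shapes, there is an exact criterion for every stationary Gaussian field. Write $\bar X_A=|A|^{-1}\sum_{\mathbf k\in A}X_{\mathbf k}$.

**Theorem 1.6.** *The following statements are equivalent, the limits being taken over all finite $A\subset\mathbb Z^d$ as $|A|\to\infty$.*

(i) *$\sup_x|P(M_A\le x)-G(x)^{|A|}|\to0$ for some distribution function $G$.*

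(ii) *The same holds with $G=\Phi$.*

(iii) *$\operatorname{Var}(\bar X_A)\ln|A|\to0$.*

This is a distributional counterpart of the first-order theorem of [13].

### 1.5 The entropy bound

The inequality behind Theorem 1.1 also controls the maximum when the dependence is strong. Let $(X_i)_{i\in A}$ be any finite centred Gaussian family, and put $\delta_{ij}^2=E(X_i-X_j)^2$. With $I$ denoting mutual information, set
$$\Gamma=\sup_\mu\int_0^\infty\inf_{J,J'\sim\mu}\Big\{I(J;J')+\frac{\beta^2}4E\delta_{JJ'}^2\Big\}\frac{d\beta}{\beta^2}.$$
Here $\mu$ runs over the probability measures on $A$, and the infimum is over couplings of $\mu$ with itself.

**Theorem 1.7.** $\ \Gamma/(2\sqrt2)\le EM_A\le\Gamma$.

**Corollary 1.8.** *For a stationary field put*
$$\Psi(\beta)=-\ln\Big(\frac1N\sum_{\mathbf k\in\mathcal K}e^{-\beta^2(1-r_{\mathbf k})/2}\Big),\qquad \mathcal G(\mathbf n)=\int_0^\infty\Psi(\beta)_+\,\frac{d\beta}{\beta^2}.$$
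*Then $\mathcal G(\mathbf n)/(2\sqrt2)\le EM_{\mathbf n}\le\mathcal G(\mathbf n)+\sqrt{2d\ln3}$.*

Up to universal factors, such estimates are due to Dudley [9], Fernique [11] and Talagrand [26], and in terms of self-couplings to Liu [22]. Our lower bound follows an argument of Zadik [27], and we do not claim that its constant is optimal. The new point is the upper bound with constant 1.

*Remark 1.9.* The upper bound is attained asymptotically by hierarchical fields. Let
$$X_{\mathbf k}=\sum_{l=1}^d\sqrt{a_l}\,\xi^{(l)}_{k_1,\dots,k_l},$$
where the $\xi$'s are independent standard normal variables, $a_l>0$ and $\sum a_l=1$. Suppose that $(\ln n_l)/a_l$ is non-decreasing in $l$.

Counting the lags whose first $j$ coordinates vanish, and optimizing over $j$, gives $\Psi(\beta)\le\sum_l\min(\ln n_l,a_l\beta^2/2)$. Hence $\mathcal G\le\sum_l\sqrt{2a_l\ln n_l}$. Maximizing successively over $k_1,k_2,\dots$ achieves this value asymptotically.

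Derrida and Gardner [8] proposed approximating a Gaussian model by the hierarchical model with the same pair correlations. Corollary 1.8 shows that for stationary fields this approximation is an upper bound to leading order.

### 1.6 Examples

This section proves Theorem 1.2.

#### 1.6.1 Standard estimates

Fix $\tau$ and let $u=u_N(\tau)$. Then $u^2\sim2\ln N$ and $\varphi(u)\sim\tau u/N$, and eventually $u^2\le 2\ln N$. Constants $C$ do not depend on $N$.

Put $\varphi_2(s)=e^{-u^2/(1+s)}/(2\pi\sqrt{1-s^2})$. For two Gaussian vectors with standard marginals, the comparison argument of [19, Section 4.2] gives
$$|P(M\le u)-P(M'\le u)|\le\sum_{i<j}\Big|\int_{r_{ij}}^{r'_{ij}}\varphi_2(s)\,ds\Big| . \tag{4}$$
It also gives Slepian's inequality: $P(M\le u)$ increases with the correlations. With $g(s)=2s/(1+s)$ we have
$$\Big|\int_0^{r}\varphi_2(s)\,ds\Big|\le CN^{-2}\big(N^{g(|r|)}-1\big). \tag{5}$$

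To prove (5) we may take $r\ge0$. On $[0,1-u^{-2}]$,
$$\varphi_2(s)\le CN^{g(s)-2}u^2\cdot u^{-s}(1-s)^{-1/2}.$$
The last factor is log-convex and bounded at both endpoints, and $g'\ge1/2$. The interval $[1-u^{-2},1]$ contributes $O(1/N)$, and on it $N^{g(s)}\ge N/C$. This proves (5).

Next let $Y_1,\dots,Y_N$ be jointly Gaussian and centred, with common variance $t\le t_0<1$. Let $\xi_i$ be independent standard normal variables, independent of the $Y_i$. Put
$$f_i=\bar\Phi\Big(\frac{u-Y_i}{\sqrt{1-t}}\Big),\qquad\Lambda=\sum_if_i .$$
Then $E\Lambda=\tau$, and conditioning on the $Y_i$ gives
$$1-E\min(1,\Lambda)\le P\big(\max_i(Y_i+\sqrt{1-t}\,\xi_i)\le u\big)=E\prod_i(1-f_i)\le Ee^{-\Lambda}. \tag{6}$$
Moreover,
$$f_i\le \frac CN\,e^{uY_i-tu^2/2}, \tag{7}$$
and the reverse inequality holds on $\{|Y_i-tu|\le R\}$ with a positive constant depending on $R$.

To see this, write $f_i=\bar\Phi(a-z)$ with $a=u\sqrt{1-t}$. Then use $\bar\Phi(a-z)\le\varphi(a)e^{az}/a$, and $\bar\Phi(a-z)\sim\varphi(a)e^{az-z^2/2}/a$ for bounded $z$.

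Finally, independent centred variables satisfy, by [2],
$$E\Big|\sum\zeta_i\Big|^p\le2\sum E|\zeta_i|^p,\qquad 1\le p\le2. \tag{8}$$

#### 1.6.2 The random sequences

Let $K_l$, $l\ge1$, be non-negative positive definite functions on $\mathbb Z$, with periods $m_l\ge2$ and $m_l\to\infty$. Put
$$r_k^{(l)}=\frac{K_l(k)}{2\ln T_l}\Big(1-\frac{|k|}{T_l}\Big)_+,\qquad r_k=\sum_lr_k^{(l)}\quad(k\ne0).$$
Here $T_0=2$, and the integers $T_l\ge\max(m_l,T_{l-1})^3$ are so large that
$$r_0^{(l)}\le2^{-l}\min\big(1/10,\ T_{l-1}^{-6},\ 1/\ln m_l\big).$$
With $r_0=1$, this is a correlation function that tends to 0.

Let $T_{l-1}^2\le n<T_l^2$. The earlier terms of the series affect only the lags $|k|<\sqrt n$, and the later ones sum to at most $n^{-3}$. All correlations are at most $1/10$. By (4) and (5), replacing $r_k$ by $r_k^{(l)}$ for $k\neq0$ changes $P(M_n\le u)$ by $o(1)$. It also changes $S_c(n)$ by $o(1)$. We make this replacement below.

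#### 1.6.3 The exponent 1 cannot be raised

Take $1<p<c_0<c$. Let $K_l(k)=(2/c_0)\ln m_l$ when $m_l$ divides $k$, and $K_l(k)=0$ otherwise. For small fixed $\varepsilon$ and $n=\lfloor\varepsilon T_l\rfloor$,
$$S_c(n)\ge m_l^{-1+c(1-\varepsilon)/c_0-o(1)}\to\infty .$$

If $n\le m_l$, the variables are independent. Otherwise use (6), with $Y$ of covariance $r^{(l)}$, and put $w=m_l\max(1,n/T_l)$.

Divide $[1,n]$ into blocks of length $T_l$, and each block into residue classes modulo $m_l$. This gives at most $2w$ cells, each with at most $2n/w$ points. The cells in even blocks are independent, and so are those in odd blocks.

Since $e^{tu^2/2}\le n^t\le w^{1/c_0}$, (7) and (8) give
$$E|\Lambda-\tau|^p\le Cw^{1-p}\,w^{p(p-1)/c_0}\to0 .$$
Thus $\limsup P(M_n\le u)\le e^{-\tau}$. Slepian's inequality gives the opposite bound.

#### 1.6.4 The exponent 2 cannot be lowered

Take $1<b'<b<2/c$. For distinct primes $q_0,\dots,q_s$, which like $s$ depend on $l$, let
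$$K_l(k)=\mathbf 1\{q_0\mid k\}\ \frac bs\Big(\sum_{a=1}^s\cos\frac{2\pi k}{q_a}\Big)^2,\qquad m_l=q_0q_1\cdots q_s .$$

For a uniform angle $\Theta$ we have $Ee^{\lambda\cos\Theta}\le e^{\lambda^2/4}$. Integrating over a Gaussian $\lambda$ gives, for independent angles,
$$E\exp\Big(\frac{cb}{2s}\Big(\sum_a\cos\Theta_a\Big)^2\Big)\le(1-cb/2)^{-1/2}.$$
Let $\varepsilon_l$ be the mean of $e^{cK_l/2}-1$ over a period. By the Chinese remainder theorem, $\varepsilon_l\le C/q_0$ for every $s$, once $q_1,\dots,q_s$ are large enough. We take $q_0\ge l$.

For $n\le m_l$ we have $r_0^{(l)}\ln n\to0$, so $S_c(n)\to0$. For $n>m_l$, with $y=\max(1,n/T_l)$,
$$S_c(n)\le\frac4y\Big(y^{cr_0^{(l)}}(1+\varepsilon_l)-1\Big)\le4\big(\varepsilon_l+cr_0^{(l)}\big)\to0 .$$

Now let $n\sim\varepsilon T_l$ be a multiple of $m_l$, where $(1-\varepsilon)b>b'$. For large $l$ the correlations on $[1,n]$ are at least $(b'/b)K_l/u^2$. Let $Y$ have this smaller covariance. By Slepian's inequality, (6) and (7),
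$$P(M_n>u_n)\le Cq_0\,E\min(1,L),$$
where $L$ is the average of $e^{uY_k-tu^2/2}$ over one residue class modulo $q_0$.

On that class $uY$ has covariance $b's\langle x_k,x_{k'}\rangle^2$, where
$$x_k=s^{-1/2}\big(\cos(2\pi k/q_a),\ \sin(2\pi k/q_a)\big)_{a\le s}$$
is a unit vector in $\mathbb R^{2s}$. Let $W$ be a GOE matrix of order $2s$ with off-diagonal variance $1/(2s)$. Then $L$ is distributed as the likelihood ratio of $W+\sqrt{b'}\,x_kx_k^{\mathsf T}$, with $k$ uniform, with respect to $W$.

As $s\to\infty$, the largest eigenvalues of these two matrices converge in probability to $\sqrt{b'}+1/\sqrt{b'}>2$ and to $2$, respectively [4]. By rotation invariance their laws do not depend on the vectors $x_k$.

The quantity $E\min(1,L)$ is at most the sum of the two error probabilities of any test. So we can choose $s$, after $q_0$ and before $q_1,\dots,q_s$, such that $q_0E\min(1,L)\le1/l$. This proves Theorem 1.2. ∎

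## 2 Proofs

### 2.1 An inequality for Gaussian channels

Let $Z$ be a standard Gaussian vector. We represent finite Gaussian families as $X_i=\langle v_i,Z\rangle$. Entropy is denoted by $H$ and relative entropy by $\mathrm{KL}$.

Let $V$ be a random vector with finitely many values, independent of $Z$. Put
$$L_V(z)=Ee^{\langle V,z\rangle-|V|^2/2},\qquad D(V)=E\,L_V(Z)\ln L_V(Z).$$
Then $L_V$ is the density of $V+Z$ with respect to the law of $Z$, and $D(V)=\mathrm{KL}(V+Z\,\|\,Z)$. Hence $D$ is convex in the law of $V$ and invariant under linear isometries. Also
$$I(V;V+Z)=\tfrac12E|V|^2-D(V). \tag{9}$$

We use two facts from filtering theory. Let $W$ be finitely valued, let $B$ be an independent Brownian motion, and put $Y_t=tW+B_t$ and $m_t=E(W\mid Y_{[0,t]})$.

- The innovation process $Y_t-\int_0^tm_s\,ds$ is a Brownian motion [21].
- Duncan's formula [10] states that $I(W;Y_1)=I(W;Y_{[0,1]})=\frac12\int_0^1E|W-m_t|^2dt$.

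**Lemma 2.1.** *For any joint law of two finitely valued random vectors,*
$$D(V)+D(W)\ge E\langle V,W\rangle-2I(V;W). \tag{10}$$

*Proof.* Take $B$ independent of $(V,W)$ and let $Y_t=tW+B_t$. We apply the two facts conditionally on $V$. Put
$$m_t=E(W\mid V,Y_{[0,t]}),\qquad \hat B=Y_1-\int_0^1m_t\,dt,\qquad\iota=I(W;Y_1\mid V).$$
Then $\hat B$ is standard Gaussian and independent of $V$, and
$$E\langle W,\hat B\rangle=\int_0^1E|W-m_t|^2dt=2\iota .$$
The vector $U=V+\hat B$ has the law of $V+Z$, and
$$I(W;U)\le I(W;V,Y_{[0,1]})=I(V;W)+\iota .$$

Non-negativity of $\mathrm{KL}(U\,\|\,W+Z)$ gives $D(V)\ge E\ln L_W(U)$. Apply the Gibbs variational inequality to the conditional law of $W$ given $U$. This yields
$$\begin{aligned}E\ln L_W(U)&\ge E\langle W,U\rangle-\tfrac12E|W|^2-I(W;U)\\&\ge E\langle V,W\rangle+\iota-\tfrac12E|W|^2-I(V;W).\end{aligned}$$
Finally, $\iota\ge I(W;Y_1)-I(V;W)$ by the chain rule. Now use (9) for $W$. ∎

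**Corollary 2.2.** *Let the field be stationary, and let $J$ have any law on the box. Then, for either sign and all $\beta>0$,*
$$\sum_{\mathbf k\in\mathcal K}e^{\pm\beta^2r_{\mathbf k}/2}\le3^dN\,e^{D(\beta v_J)}. \tag{11}$$

*Proof.* Let $K$ be independent of $J$, with law on $\mathcal K$ proportional to the summand. Take $V=\beta v_J$ and $W=\pm\beta v_{J+K}$. Stationarity and convexity give $D(W)\le D(V)$. Further,
$$I(V;W)\le I(J;J+K)=H(J+K)-H(K)\le\ln(3^dN)-H(K).$$
By (10),
$$D(V)+\ln(3^dN)\ge\pm\tfrac{\beta^2}2Er_K+H(K).$$
The right side is the logarithm of the sum in (11). ∎

For uniform $J$, the second moment bound gives $Ne^{D(\beta v_J)}\le\sum_{\mathcal K} e^{\beta^2r_{\mathbf k}}$. So (11) says that the second moment method loses at most a factor 2 in the exponent. A gap of this size was found in particular detection problems in [3].

### 2.2 From maxima to likelihood ratios

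In this section $(X_i)_{i\in A}$ is an array as in Theorem 1.3, and $u=u_N$. Let $f_i$ and $\Lambda_t$ be the quantities of Section 1.6.1 for $Y_i=\sqrt t\,X_i$. Put
$$\ell_i^\beta(z)=e^{\beta\langle v_i,z\rangle-\beta^2/2}.$$

**Lemma 2.3.** *For each fixed $t\in(0,1)$ we have $P(M_A\le u)\ge Ee^{-\Lambda_t}-o(1)$.*

*Proof.* Put
$$y_i=\frac{u-\sqrt tX_i}{\sqrt{1-t}},\qquad \Pi=\prod_i\Phi(y_i),\qquad w_i=\frac{\varphi(y_i)}{\sqrt{1-t}\,\Phi(y_i)}.$$
Let $p(t)=E\Pi$, so that $p(1-)=P(M_A\le u)$. Differentiating the normal distribution function with respect to the correlations gives
$$p'(t)=\tfrac12\sum_{i\ne j}r_{ij}E(\Pi w_iw_j),\qquad 0\le E(\Pi w_iw_j)\le\varphi_2(tr_{ij}).$$

For $s\ge0$ we have $\varphi_2(-s)\le e^{-u^2-u^2s/2}$. Keeping only the negative terms, we get for $t\ge1/2$
$$p'(t)\ge-N^2e^{-u^2}\sup_{s\ge0}se^{-u^2s/4}\ge-C .$$

On the other hand, positive definiteness gives
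$$p'(t)\ge-\tfrac12\sum_iE\,\Pi w_i^2\ge-\frac{CN}{1-t}\,Ee^{-(y_i)_+^2}.$$
A Gaussian integration shows that $Ee^{-(y_i)_+^2}\le2e^{-u^2/(1+t)}$. So $p'(t)\ge-o(1)$ uniformly on $[0,1-\varepsilon]$.

The two bounds give $p(1-)\ge p(t)-C\varepsilon-o(1)$ for every small $\varepsilon$. Finally,
$$|p(t)-Ee^{-\Lambda_t}|\le\sum_iEf_i^2\le NEe^{-(y_i)_+^2}\to0 .\qquad ∎$$

**Lemma 2.4.** *Let $\mu$ be a probability measure on a finite set of indices. Suppose that Borel sets $E_i$ satisfy*
$$\sum_i\mu_i\ell_i^\beta\mathbf 1_{E_i}\le K,\qquad P(\beta v_i+Z\in E_i)\ge\eta>0\quad\text{for all } i .$$
*For each $a\in(0,1)$ there are $p>1$ and $C$, depending only on $a,\eta,K$, such that $L=\sum_i\mu_i\ell_i^{a\beta}$ satisfies $EL(Z)^p\le C$.*

*Proof.* Let $b=\sqrt{1-a^2}$ and $g_i(z)=P(az+b^2\beta v_i+bZ\in E_i)$. Evaluate the first hypothesis at $az+bZ$ and take expectations. This gives
$$\sum_i\mu_i\,\ell_i^{a\beta}(z)\,g_i(z)\le K .$$
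The second hypothesis says that $Eg_i(a\beta v_i+Z)\ge\eta$.

By the Neyman–Pearson lemma, $\Phi^{-1}\circ g_i$ is Lipschitz with constant $a/b$, unless $g_i\equiv1$. Gaussian concentration therefore gives
$$P\big(g_i(a\beta v_i+Z)\le\varepsilon\big)\le C\varepsilon^\kappa$$
for some $\kappa>0$. Now
$$L\le K/\varepsilon+\sum_i\mu_i\,\ell_i^{a\beta}\,\mathbf 1\{g_i\le\varepsilon\}.$$
Hence $E(L(Z)-K/\varepsilon)_+\le C\varepsilon^\kappa$, and any $p\in(1,1+\kappa)$ will do. ∎

**Proposition 2.5.** *Let $\limsup P(M_A\le u)<1$ and $c\in(0,1)$. For large $N$ there are a set $A'\subset A$ with $|A'|\ge N/C$ and a number $\beta$ with $\beta^2\ge2c\ln N$ such that*
$$L=|A'|^{-1}\sum_{i\in A'}\ell_i^\beta$$
*is bounded in $L^p$ for some $p>1$. If $P(M_A\le u)\to e^{-1}$, then $A'$ can be chosen so that, in addition, $|A'|\sim N$ and*
$$N^{-2}\sum_{i,j\in A'}(r_{ij}\ln N)^2\to0 . \tag{12}$$

*Proof.* Choose $a,t\in(0,1)$ with $a^2t>c$. Put $\beta_0=\sqrt t\,u$ and $\beta=a\beta_0$. Regard $Q=\{\Lambda_t\le K\}$ as a set of values of $Z$.

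By Lemma 2.3 and Markov's inequality, for suitable $K\ge2$ and $\eta>0$,
$$\sum_iEf_i\mathbf 1_Q\ge E(1-e^{-\Lambda_t})-1/K\ge2\eta .$$
Each term is at most $1/N$. So the set $A'=\{i:NEf_i\mathbf 1_Q\ge\eta\}$ has at least $\eta N$ elements.

For $i\in A'$, (7) gives $P(\beta_0v_i+Z\in Q)\ge\eta/C$. Put
$$E_i=Q\cap\{z:|\langle v_i,z\rangle-\beta_0|\le R\}.$$
For a large fixed $R$ we have $P(\beta_0v_i+Z\in E_i)\ge\eta/(2C)$. The reverse form of (7) bounds $N^{-1}\sum_{A'}\ell_i^{\beta_0}\mathbf 1_{E_i}$ by a constant multiple of $\Lambda_t\mathbf 1_Q\le K$. Lemma 2.4 now proves the first assertion.

Suppose that $P(M_A\le u)\to e^{-1}$. For each fixed $s\in(0,1)$ we have $E\Lambda_s=1$ and $Ee^{-\Lambda_s}\le e^{-1}+o(1)$. Strict convexity forces $\Lambda_s\to1$ in probability, and hence in $L^1$. In particular $\sum_iEf_i\mathbf 1_Q\to1$, and so $|A'|\sim N$.

Take $s=a^2t$, and let $\Lambda'$ be the part of $\Lambda_s$ indexed by $A'$. Then $\Lambda'\to1$ in $L^1$, and $\Lambda'\le CL$ by (7). Thus $\Lambda'\to1$ in $L^q$ for some $q>1$.

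By hypercontractivity, the projection on the second Wiener chaos is bounded from $L^q$ to $L^2$, uniformly in the dimension. The projection of $\Lambda'$ is
$$\tfrac12\,su\varphi(u)\sum_{i\in A'}(X_i^2-1).$$
Its variance $\frac12(su\varphi(u))^2\sum_{i,j\in A'}r_{ij}^2$ therefore tends to 0, which is (12). ∎

The variable $L$ is a multiplicative chaos in the sense of Kahane [17]. The last step is related to the work of Shamov [25], who derived polynomial moments of the covariance kernel from the existence of a chaos. Lemma 2.1 supplies exponential moments.

### 2.3 Proof of Theorems 1.1 and 1.3

#### 2.3.1 Sufficiency

Apply (4) and (5) with $r'_{ij}=0$. In a box every lag occurs at most $N$ times, so the error is $O(S_2(\mathbf n))$. In Theorem 1.3, discarding $o(N)$ indices changes $P(M_A\le u_N(\tau))$ by $o(1)$.

#### 2.3.2 Necessity

Take $A'$, $\beta$ and $L$ from Proposition 2.5. Let $J$ have the uniform law $\mu$ on $A'$. Then $D(\beta v_J)=EL\ln L\le C$, and (11) gives part (ii) of Theorem 1.1.

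In part (iii), (12) shows that $r_{\mathbf i-\mathbf j}\ln N\to0$ in probability for a uniform pair of sites. The lag $\mathbf k$ occurs $\prod_l(n_l-|k_l|)$ times. This is at least $\varepsilon^dN$ outside a set of at most $C\varepsilon N$ lags. Hence $r_{\mathbf k}\ln N\to0$ in probability for a uniform lag as well. By (ii) with a larger exponent, $N^{c|r_{\mathbf k}|}$ is uniformly integrable. This proves (iii).

For Theorem 1.3, put
$$A''=\{i\in A':E\ln_+L(\beta v_i+Z)\le R\}.$$
The average of these expectations over $A'$ is $EL\ln_+L\le C$. So $|A''|\ge(1-C/R)|A'|$.

If $J$ has law $\nu$ on $A''$, the data processing inequality gives
$$D(\beta v_J)\le\mathrm{KL}(\nu\|\mu)+E\ln L(\beta v_J+Z)\le\mathrm{KL}(\nu\|\mu)+R .$$
Let $(J,J')$ have any law $\pi$ on $A''\times A''$. Then (10) gives
$$\pm\beta^2Er_{JJ'}\le2\,\mathrm{KL}(\pi\|\mu\otimes\mu)+2R .$$
Optimizing over $\pi$, we obtain
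$$|A'|^{-2}\sum_{i,j\in A''}N^{c|r_{ij}|}\le2e^R .$$
Let $R\to\infty$ slowly enough. By (12) and Hölder's inequality, the sets $A''$ have the required property for every exponent below $c$. As $c<1$ was arbitrary, the proof is complete. ∎

### 2.4 Proof of Theorem 1.4 and Corollary 1.5

Under (3), monotonicity gives, for each fixed $R$,
$$\max\{r_{\mathbf k}\ln N:\ \mathbf k\in\mathcal K,\ N/\langle\mathbf k\rangle\le R\}\to0 . \tag{13}$$

#### 2.4.1 Necessity

For $\mathbf k\in\mathcal K$, at least $\langle\mathbf k\rangle$ lags have correlation $r_{\mathbf k}$ or more. So Theorem 1.1(iii) gives (3). Part (ii) of that theorem gives
$$c\,r_{\mathbf k}\ln N\le\ln(N/\langle\mathbf k\rangle)+C$$
for each $c<1$. Together with (13), this yields $\gamma\le1$.

#### 2.4.2 Sufficiency

We compare the field with a log-correlated one, as in [17]. Fix $b\in(\gamma,1)$ and an integer $j_0\ge1$. Let $Y^1,\dots,Y^d$ be independent stationary Gaussian sequences with covariances
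$$C_l(k)=\frac{b\ln2}{\ln N}\sum_{j_0\le j\le\log_2n_l}\big(1-2^j|k|/n_l\big)_+ .$$
We regard each $Y^l$ as a sum of independent layers indexed by $j$. We have $\sum_lC_l(0)\le b$ and
$$\ln N\sum_lC_l(k_l)\ge b\ln(N/\langle\mathbf k\rangle)-d(j_0+2).$$
Since $\gamma<b$, and by (13), there is $\varepsilon_N=o(1/\ln N)$ such that $r_{\mathbf k}\le\varepsilon_N+\sum_lC_l(k_l)$ on $\mathcal K\setminus\{\mathbf 0\}$.

Put $Y_{\mathbf k}=\sqrt{\varepsilon_N}\,\zeta+\sum_lY^l_{k_l}$, where $\zeta$ is an independent standard normal variable. Slepian's inequality and (6) give, for $u=u_N(\tau)$,
$$\Phi(u)^N\le P(M_{\mathbf n}\le u)\le Ee^{-\Lambda}.$$
It remains to show that $\Lambda$ is close to $\tau$.

Divide each side of the box into $2^{j_0}$ intervals of almost equal length. Fix $1<p<\min(2,1/b)$. We claim that the average of $e^{uY^l_k}/Ee^{uY^l_k}$ over such an interval is bounded in $L^p$, uniformly in $j_0$.

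Reveal the layers in order. The martingale increment due to layer $j_0+m$ is a sum of $2^m$ terms, one for each of $2^m$ almost equal subintervals. Conditionally on the past, these terms are centred and 1-dependent. By (8), the $p$-th moment of the increment is at most
$$C\,2^m\,2^{-mp}\,2^{p(p-1)bm}=C\,2^{-m(p-1)(1-pb)}.$$
Summing the $L^p$ norms proves the claim.

The intervals cut the box into $2^{j_0d}$ cells. By the claim and (7), the contribution of a cell to $\Lambda$, multiplied by $2^{j_0d}$, is bounded in $L^p$. Given $\zeta$, all but a fraction $3d\,2^{-j_0}$ of the pairs of cells are independent. Truncating at height $T$, we obtain for large $N$
$$E\big|\Lambda-E(\Lambda\mid\zeta)\big|\le CT^{1-p}+T(3d\,2^{-j_0})^{1/2}.$$
Also $E(\Lambda\mid\zeta)\to\tau$, because $u^2\varepsilon_N\to0$. Letting $j_0\to\infty$ and then $T\to\infty$ proves Theorem 1.4. ∎

#### 2.4.3 The global case

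Let $\Phi$ be a global phantom distribution function. By Theorem 1.1(iii) there is $n_0$ such that $\sum_{\mathcal K}(N^{r_{\mathbf k}/2}-1)\le N$ whenever all $n_l\ge n_0$. Taking $n_l=|k_l|+n_0$ gives $\langle\mathbf k\rangle^{r_{\mathbf k}/2}\le1+n_0^d$. So $r_{\mathbf k}\ln\langle\mathbf k\rangle$ is bounded. Its convergence to 0 follows from (3) with $\mathbf n=2\mathbf k$.

For the converse, suppose first only that (3) holds and that $r_{\mathbf k}\to0$ as $|\mathbf k|\to\infty$. Then $\delta=\sup_{\mathbf k\ne\mathbf 0}r_{\mathbf k}<1$. Fix a small $\eta>0$. Three groups of lags contribute less than 1 to $\gamma$.

- For $\langle\mathbf k\rangle\le N^\eta$, the ratio is at most $\delta/(1-\eta)<1$.
- For $N^\eta<\langle\mathbf k\rangle\le\sqrt N$, it is at most $2r_{\mathbf k}\to0$.
- On any set of lags where $r_{\mathbf k}\ln N$ is bounded, it tends to 0 by (13).

Under the conditions of Corollary 1.5, (3) holds along every sequence $\mathbf n\to\boldsymbol\infty$, and the three groups cover all lags. Theorem 1.4 applies. ∎

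The field of [15] has monotone correlations, with $r_{(i,j)}$ of order $\ln\ln i/(\ln i\,\ln j)$. Here logarithms of small arguments are read as positive constants. For this field, (3) is equivalent to $\ln\ln n_1=o(\ln n_2)$.

Assume this, and consider a lag with $\langle(i,j)\rangle>\sqrt N$. Then $r_{(i,j)}\ln N\le C+C\ln\ln n_1/\ln j$. This is bounded if $j\ge\sqrt{n_2}$. Otherwise it is $o(\ln n_2)$, while the denominator in the definition of $\gamma$ is at least $\frac12\ln n_2$. Hence $\gamma<1$.

### 2.5 Proof of Theorem 1.6

The implication (ii) ⇒ (i) is trivial.

*(i) ⇒ (ii).* Choose distinct sites along which $X_{\mathbf k}$ converges weakly in $L^2$, and let $\rho$ be the variance of the limit. For each $n$ there are $n$ sites whose mutual correlations are all arbitrarily close to $\rho$.

Hence $\sup|G^n-H_n|\to0$, where $H_n$ is the distribution function of $\sqrt\rho\,\xi_0+\sqrt{1-\rho}\max_{1\le i\le n}\xi_i$. In particular $H_{2n}-H_n^2\to0$ uniformly. If $\rho>0$, then also $H_{2n}-H_n\to0$ uniformly, which is impossible at the median of $H_n$. So $\rho=0$ and $H_n=\Phi^n$.

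*(ii) ⇒ (iii).* Fix $\varepsilon>0$. By (12), every sufficiently large set $B$ has a subset $B'$ with $|B'|\ge|B|/2$ and $\operatorname{Var}(\bar X_{B'})\le\varepsilon^2/\ln|B|$. Remove such subsets successively from $A$ until fewer than $\sqrt N$ sites remain. The triangle inequality gives
$$\|\bar X_A\|_2\le\varepsilon\sqrt{2/\ln N}+N^{-1/2}.$$

*(iii) ⇒ (ii).* If $r_{\mathbf k}\ge\rho>0$ on a set $B$, or $r_{\mathbf k}\le-\rho$ on $B$, then $\operatorname{Var}(\bar X_B)\ge\rho^2$. So $r_{\mathbf k}\to0$, and $\delta=\sup_{\mathbf k\ne\mathbf 0}|r_{\mathbf k}|<1$.

Fix $0<\eta<\min(1/4,1-g(\delta))$. Put
$$m=N^\eta,\qquad v=\sup_{|B|\ge m}\operatorname{Var}(\bar X_B),\qquad\kappa=v\ln N\to0 .$$
At most $2Nm$ pairs in $A$ have $|r_{ij}|>\sqrt v$. Their contribution to (4) is $O(N^{\eta+g(\delta)-1})\to0$.

For the other pairs we use dependent random choice [12]. Fix a sign and $\rho\in[2v,\sqrt v]$. Call $i,j\in A$ adjacent if $\pm r_{ij}\ge\rho$, and let $p$ be the proportion of adjacent pairs. Put $k=\lfloor4v/\rho^2\rfloor+1\le5v/\rho^2$. We claim that $p^k<8m/N$.

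Suppose not. Choose $j,i_1,\dots,i_k$ independently and uniformly in $A$, and condition on every $i_l$ being adjacent to $j$. This event has probability at least $p^k$. Let $B$ be the set of common neighbours of the $i_l$.

Conditionally, each of the events $|B|<m$ and $\deg j<m$ has probability at most $1/8$. Given $j$ with $\deg j\ge m$, the sum $\sum_{l,l'}r_{i_li_{l'}}$ has mean at most $k+k^2v$. So for some choice we have $|B|\ge m$, and this sum is at most $2(k+k^2v)$. For that choice,
$$(k\rho)^2\le\operatorname{Cov}\Big(\bar X_B,\sum_lX_{i_l}\Big)^2\le2v(k+k^2v)<(k\rho)^2,$$
a contradiction.

Consequently $p\le N^{-1/(2k)}\le\exp(-(\rho\ln N)^2/(10\kappa))$. For a uniform pair in $A$, put $T=|r_{ij}|\ln N\cdot\mathbf 1\{|r_{ij}|\le\sqrt v\}$. We have shown that
$$P(T\ge x)\le2e^{-x^2/(10\kappa)},\qquad x\ge2\kappa .$$
Thus $Ee^{2T}\to1$, and (4) and (5) give (ii). ∎

### 2.6 Proof of Theorem 1.7 and Corollary 1.8

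For $J\sim\mu$ independent of $Z$, put
$$I_\mu(\beta)=I(J;\beta v_J+Z),\qquad e_\mu(\beta)=E\big|v_J-E(v_J\mid\beta v_J+Z)\big|^2 .$$
Duncan's formula reads $I_\mu(\beta)=\int_0^\beta s\,e_\mu(s)\,ds$. Therefore
$$\mathcal I_\mu:=\int_0^\infty I_\mu(\beta)\,\frac{d\beta}{\beta^2}=\int_0^\infty e_\mu(\beta)\,d\beta .$$
Let $\Psi_\mu(\beta)$ be the infimum in the definition of $\Gamma$. Relations (9) and (10), with $V=\beta v_J$ and $W=\beta v_{J'}$, give
$$I_\mu(\beta)\le\Psi_\mu(\beta). \tag{14}$$

#### 2.6.1 The upper bound

The next lemma is an adaptive form of a result of Aishwarya and Li [1], that contracting the input of a Gaussian channel reduces the information.

**Lemma 2.6.** *Suppose that*
$$P(J=i\mid Z)=p_i(Z):=\frac{\pi_ie^{\beta\langle v_i,Z\rangle}}{\sum_j\pi_je^{\beta\langle v_j,Z\rangle}}$$
*for some positive weights $\pi_i$. If $\mu$ is the law of $J$, then $I(J;Z)\le I_\mu(\beta)$.*

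*Proof.* Let $B,B'$ be independent Brownian motions, and put
$$P_i(t,s)=E\big(p_i(B_1)\mid B_t\big)\,e^{\beta\langle v_i,B'_s\rangle-s\beta^2|v_i|^2/2}.$$
Let $\Sigma=\sum_iP_i$, $q_i=P_i/\Sigma$ and $h(t,s)=E\sum_iP_i\ln q_i$. Then
$$h(1,0)=I(J;Z)-H(\mu),\qquad h(0,1)=I_\mu(\beta)-H(\mu).$$
Each $P_i$ is a martingale in either time variable. Itô's formula gives
$$\partial_th=\tfrac14E\,\Sigma\sum_{i,j}q_iq_j|a_i-a_j|^2,\qquad\partial_sh=\tfrac14E\,\Sigma\sum_{i,j}q_iq_j\,\beta^2|v_i-v_j|^2 .$$
Here $a_i$ is the gradient of $x\mapsto\ln E(p_i(B_1)\mid B_t=x)$ at $B_t$. These gradients are bounded.

Write $p_i(z)=\pi_ie^{\beta\langle v_i,z\rangle-\chi(z)}$, where $\chi$ is convex. For $t<1$ we have $a_i=(\bar z(v_i)-x)/(1-t)$, where $\bar z(v)$ is the mean of the density proportional to
$$\exp\Big(\beta\langle v,z\rangle-\chi(z)-\frac{|z-x|^2}{2(1-t)}\Big).$$
The derivative of $\bar z$ in $v$ is $\beta$ times the covariance matrix of this density. By the Brascamp–Lieb inequality [6], that matrix is at most $(1-t)$ times the identity.

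Hence $|a_i-a_j|\le\beta|v_i-v_j|$, and $t\mapsto h(t,1-t)$ is non-increasing. ∎

Let $\mu$ be the law of an index at which the maximum is attained. Define
$$F(\beta)=\max\{\beta EX_J-I(J;Z)\},$$
where the maximum is over couplings of $Z$ with $J\sim\mu$.

The maximum is attained by an index $J_\beta$ of the form in Lemma 2.6. To see this, minimize
$$E\ln\sum_i\mu_ie^{\beta X_i+\lambda_i}-\sum_i\mu_i\lambda_i$$
over $\lambda$, with $i$ restricted to the support of $\mu$. This convex function is coercive modulo constants. By the Gibbs variational inequality, it bounds $\beta EX_J-I(J;Z)$ for every coupling. At its minimum, the index with weights $\pi_i=\mu_ie^{\lambda_i}$ has law $\mu$ and gives equality.

Using $J_\beta$ as a candidate for $F(\alpha)$, with $\alpha<\beta$, we get
$$\frac{F(\beta)}\beta-\frac{F(\alpha)}\alpha\le I(J_\beta;Z)\Big(\frac1\alpha-\frac1\beta\Big)\le I_\mu(\beta)\Big(\frac1\alpha-\frac1\beta\Big).$$
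Also $\beta EM_A-\ln|A|\le F(\beta)\le\beta^2\max_i|v_i|^2/2$. Sum over fine partitions, and let $\alpha\to0$ and $\beta\to\infty$. This gives
$$EM_A\le\mathcal I_\mu . \tag{15}$$
By (14), $EM_A\le\Gamma$.

#### 2.6.2 The lower bound

We follow [27]. Let $\mu$ be arbitrary, let $J\sim\mu$ be independent of $Z$, and put
$$\omega(s)=E\max_j\big\{X_j-X_J-\tfrac s2\,\delta_{jJ}^2\big\}\ge0 .$$
Then $\omega(0)=EM_A$. The maximizer $\hat J$ is a function of $sv_J+Z$. So, for almost every $s$,
$$-\omega'(s)=\tfrac12E\delta_{\hat JJ}^2\ge\tfrac12e_\mu(s).$$
It follows that $EM_A\ge\mathcal I_\mu/2$.

Next draw $J'$ from the conditional law of $J$ given $2^{-1/2}\beta v_J+Z$, conditionally independently of $J$. This coupling shows that
$$\Psi_\mu(\beta)\le I_\mu(\beta/\sqrt2)+\tfrac{\beta^2}2\,e_\mu(\beta/\sqrt2).$$
Integrating, we get
$$\int_0^\infty\Psi_\mu(\beta)\,\frac{d\beta}{\beta^{2}}\le\sqrt2\,\mathcal I_\mu\le2\sqrt2\,EM_A.$$
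This proves Theorem 1.7. ∎

#### 2.6.3 Stationary fields

By (9) and (11), every law $\mu$ on the box satisfies
$$I_\mu(\beta)\le\min\big(\beta^2/2,\ \Psi(\beta)+d\ln3\big)\le\Psi(\beta)_++\min\big(\beta^2/2,\ d\ln3\big).$$
The last term integrates to $\sqrt{2d\ln3}$ against $d\beta/\beta^2$. So (15) gives the upper bound in Corollary 1.8.

For the uniform law $\mu$, the Gibbs variational inequality gives
$$\Psi_\mu(\beta)\ge-\ln\Big(N^{-2}\sum_{\mathbf i,\mathbf j}e^{-\beta^2(1-r_{\mathbf i-\mathbf j})/2}\Big)\ge\Psi(\beta)_+ .$$
Hence $\Gamma\ge\mathcal G(\mathbf n)$, and the lower bound follows from Theorem 1.7. ∎
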